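\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\gch}{\mathrm{GCH}}
\newcommand{\pfa}{\mathrm{PFA}}
\newcommand{\s}{\subseteq}
\newcommand{\br}{\blacktriangleright}
\newcommand{\bb}{\mathfrak b}

\begin{document}

\title{Superexponentially many cofinal types below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved in $\zfc$ that there are at least $2^{\binom{n+1}{2}}$ cofinal types of directed sets of cardinality $\le\aleph_n$. For $n=2,3$ there are at least $19$ and $134$. The previous lower bound was the Catalan number $c_{n+2}<4^{n+2}$. If $\bb\le\aleph_n$, or if $\bb_{\omega_p}<\aleph_n$ for some $p$, then the number of types is $2^{\aleph_n}$, the largest possible. Furthermore, all intervals of the Catalan structure outside its first two diagonals are shown to be non-empty in $\zfc$, which was previously known under $\gch$.
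\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal D_\kappa$ be the class of cofinal types of directed sets of cofinality $\le\kappa$, ordered by the relation $\le_T$ of Tukey \cite{Tuk}. Todor\v{c}evi\'{c} \cite{Tod85} proved that $\mathcal D_{\aleph_1}$ has exactly five members under $\pfa$. He also proved that it has $2^{\aleph_1}$ members under $\mathrm{CH}$, and his construction gives $|\mathcal D_{\aleph_n}|=2^{\aleph_n}$ whenever $2^{\aleph_0}\le\aleph_n$.

Much less is known in $\zfc$. Write $\mathcal S_n$ for the class of finite products of the directed sets $1$, $\omega_k$ and $[\omega_k]^{<\omega_p}$, where $p<k\le n$. Kuzeljevi\'{c} and Todor\v{c}evi\'{c} \cite{KT} found fourteen types in $\mathcal S_2$. Shalev \cite{Sha} identified $\mathcal S_n/{\equiv_T}$ with the poset of Dyck $(n+2)$-paths, and deduced that $|\mathcal D_{\aleph_n}|$ is at least the Catalan number $c_{n+2}$. Both papers construct types outside $\mathcal S_n$, but only from additional hypotheses.

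In this paper we show that for $n\ge2$ no such hypothesis is needed, and that the Catalan bound is far from the truth. Let $\mathcal E_n$ consist of the non-empty intervals and the two-element subsets of $\{0,\dots,n\}$. Let $\mathcal L_n$ be the lattice of all downward closed subsets of $(\mathcal E_n,\s)$. The Dyck paths correspond to the members of $\mathcal L_n$ that are generated by intervals. On the other hand, every graph on $\{0,\dots,n\}$ is a member of $\mathcal L_n$.

\begin{thma}
For every positive integer $n$, the poset $(\mathcal L_n,\s)$ embeds into $(\mathcal D_{\aleph_n},\le_T)$. In particular,
\[|\mathcal D_{\aleph_n}|\ge 2^{\binom{n+1}{2}},\qquad |\mathcal D_{\aleph_2}|\ge19,\qquad |\mathcal D_{\aleph_3}|\ge134,\]
and $|\mathcal D_{\aleph_n}|>c_{n+2}$ for all $n\ge2$.
\end{thma}

For comparison, $c_4=14$, $c_5=42$ and $c_{n+2}<4^{n+2}$.

The proof is a dichotomy on the bounding numbers $\bb_{\omega_p}$. If all of them are at least $\aleph_n$, then long increasing sequences of functions supply a new generator for each pair of non-consecutive integers. If one of them is smaller, then an unbounded family can serve as a guessing principle, and the trivial upper bound on $|\mathcal D_{\aleph_n}|$ is attained.

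\begin{thmb}
Let $n$ be a positive integer. Suppose that $\bb\le\aleph_n$, or that $\bb_{\omega_p}<\aleph_n$ for some $p<\omega$. Then $\mathcal D_{\aleph_n}$ contains an antichain of size $2^{\aleph_n}$.
\end{thmb}

For $n=1$, it was known that $\bb=\aleph_1$ yields a sixth type (see \cite{Tod89,RT} and \cite[\S5.2]{Sha}). It was also known that $\mathfrak d=\aleph_1$ yields $2^{\aleph_1}$ types, since Todor\v{c}evi\'{c}'s examples have cofinality $\mathfrak d$ \cite{GM}.

Finally, we consider intervals. In \cite[\S3]{Sha} the pairs $G<_TH$ of successive elements of $\mathcal S_n/{\equiv_T}$ are sorted into diagonals. A pair on the $l$-diagonal satisfies $H\equiv_TG\times[\omega_k]^{<\omega_{k-l}}$ for some $k$ with $l\le k\le n$. It is proved there that the interval $(G,H)$ of $\mathcal D_{\aleph_n}$ is empty if $l=0$, and that under $\gch$ it is non-empty if $l\ge1$. We remove $\gch$ for all $l\ge2$.

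\begin{thmc}
Suppose that $p+2\le k\le n$, $G\in\mathcal S_n$ and $[\omega_k]^{<\omega_p}\not\le_TG$. Then there is $D\in\mathcal D_{\aleph_n}$ with $G<_TD<_TG\times[\omega_k]^{<\omega_p}$. In particular, every interval on the $l$-diagonal with $l\ge2$ is non-empty.
\end{thmc}

For example, $\zfc$ provides a directed set strictly between $[\omega_1]^{<\omega}\times[\omega_2]^{\le\omega}$ and $[\omega_2]^{<\omega}$. In \cite[Theorem~1.2]{KT} this was derived from $\gch$ and a non-reflecting stationary set. Theorem~C cannot be extended to $k=p+1$, because under $\pfa$ nothing lies strictly between $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$.

\subsection{Organization of this paper}
In Section~\ref{S2} we introduce the invariants that will separate our directed sets.

In Section~\ref{S3} we deal with large bounding numbers, and extend the Catalan structure to a copy of $\mathcal L_n$.

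In Section~\ref{S4} we deal with small bounding numbers, and prove Theorems A and B.

In Section~\ref{S5} we prove Theorem~C.

In Section~\ref{S6} we list the questions that remain open.

\subsection{Notation}
The letters $\theta$ and $\kappa$ denote infinite regular cardinals, and $E^\kappa_\theta:=\{\delta<\kappa\mid\cf(\delta)=\theta\}$. For $f,g\in{}^\theta\theta$, we write $f<^*g$ if $f(i)<g(i)$ for all sufficiently large $i<\theta$. A set $\mathcal U\s{}^\theta\theta$ is \emph{unbounded} if for every $h\in{}^\theta\theta$ there is $f\in\mathcal U$ such that $h(i)\le f(i)$ for $\theta$ many $i$. The least size of such a set is $\bb_\theta$, and $\bb:=\bb_\omega$. Recall that $\bb_\theta>\theta$. For integers $p\le k$, we write $[p,k]:=\{p,\dots,k\}$.

\subsection{Preliminaries}
A map between directed sets is \emph{Tukey} if it sends unbounded sets to unbounded sets, and $D\le_TE$ means that there is a Tukey map from $D$ to $E$. A directed set is \emph{$\theta$-directed} if all its subsets of size $<\theta$ are bounded. Families of sets are ordered by inclusion and products coordinatewise, and the empty product is $1$. A finite product is the least upper bound of its factors in the Tukey order \cite[Proposition~2]{Tod85}. Note that $[\omega_k]^{<\omega_k}\equiv_T\omega_k$. The following is standard.

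\begin{fact}\label{basic}
Let $p\le k<\omega$.
\begin{enumerate}
\item $\cf([\omega_k]^{<\omega_p})=\omega_k$. Hence, if $p<k$ and $|A|<\omega_k$, then $[A]^{<\omega_p}$ and $[A]^{\le\omega_p}$ have cofinality $<\omega_k$.
\item If $D$ is $\omega_p$-directed and $\cf(D)\le\omega_k$, then $D\le_T[\omega_k]^{<\omega_p}$.
\end{enumerate}
\end{fact}
\begin{proof}
Clause (1) follows by induction on $k\ge p$, since $[\omega_{k+1}]^{<\omega_p}=\bigcup_{\alpha<\omega_{k+1}}[\alpha]^{<\omega_p}$. For Clause (2), fix a cofinal set $\{c_\alpha\mid\alpha<\omega_k\}$ and send $d\in D$ to some $\{\alpha\}$ with $d\le c_\alpha$.
\end{proof}

\section{Invariants of directed sets}\label{S2}

Let $\vec d=\langle d_\alpha\mid\alpha\in X\rangle$ be a family of elements of a directed set $D$. We call $Y\s X$ \emph{$\vec d$-bounded} if $\{d_\alpha\mid\alpha\in Y\}$ is bounded in $D$. The first notion below is classical.

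\begin{definition}\label{inv}
Let $\theta\le\kappa$ and $S\s E^\kappa_\theta$. In each clause, $\vec d$ ranges over all families in $D$ whose index set $X$ is a subset of $\kappa$ of size $\kappa$.
\begin{enumerate}
\item $D$ has \emph{calibre $(\kappa,\theta)$} if for every $\vec d$ there is a $\vec d$-bounded set of size $\theta$. \emph{Calibre $\kappa$} means calibre $(\kappa,\kappa)$.
\item $D$ is \emph{$(\kappa,\theta)$-tame} if for every $\vec d$ there is $X'\in[X]^\kappa$ such that each $Y\in[X']^{\le\theta}$ is the union of fewer than $\theta$ many $\vec d$-bounded sets.
\item $D$ is \emph{$(\kappa,\theta)$-bounded off $S$} if for every $\vec d$ there is $X'\in[X]^\kappa$ such that each $Y\s X'$ of order-type $\theta$ with $\sup(Y)\notin S$ has a $\vec d$-bounded subset of size $\theta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{preserve}
Let $D$ and $E$ be directed sets.
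\begin{enumerate}
\item If $D\le_TE$, then each property in Definition~\ref{inv} passes from $E$ to $D$.
\item Calibre $\kappa$ and $(\kappa,\theta)$-tameness are preserved by finite products.
\item If $D$ is $(\kappa,\theta)$-bounded off $S$ and $E$ is $(\kappa,\theta)$-bounded off $R$, then $D\times E$ is $(\kappa,\theta)$-bounded off $S\cup R$.
\item If $\cf(D)<\kappa$ or $D$ is $\kappa^+$-directed, then $D$ has calibre $\kappa$.
\item If $D$ has calibre $\kappa$ or is $\theta^+$-directed, then $D$ is $(\kappa,\theta)$-tame and $(\kappa,\theta)$-bounded off $\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\varphi:D\to E$ is Tukey, then every $\langle\varphi(d_\alpha)\mid\alpha\in X\rangle$-bounded set is $\vec d$-bounded.

(2), (3) Shrink the index set for the first coordinate and then for the second. For tameness, intersect the pieces of the two decompositions of $Y$. For (3), shrink $Y$ twice, noting that a subset of $Y$ of size $\theta$ has the same order-type and supremum as $Y$.

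(4), (5) These follow from the definitions and the regularity of $\kappa$.
\end{proof}

\begin{lemma}\label{notoff}
Let $\theta<\kappa$ and $R\s E^\kappa_\theta$. Suppose that $D\s\mathcal P(\kappa)$ is directed and contains all singletons. Suppose also that there are stationarily many $\delta\in E^\kappa_\theta\setminus R$ such that $\sup(d\cap\delta)<\delta$ for all $d\in D$. Then $D$ is not $(\kappa,\theta)$-bounded off $R$.
\end{lemma}
\begin{proof}
Consider $\vec d:=\langle\{\alpha\}\mid\alpha<\kappa\rangle$. Given $X'\in[\kappa]^\kappa$, pick $\delta$ as in the hypothesis with $\sup(X'\cap\delta)=\delta$. Pick $Y\s X'\cap\delta$ cofinal in $\delta$ of order-type $\theta$. Every subset of $Y$ of size $\theta$ is cofinal in $\delta$, so it is not $\vec d$-bounded.
\end{proof}

\section{The graph structure}\label{S3}

\subsection{Directed sets from increasing sequences}
Suppose that $\theta<\kappa\le\bb_\theta$. By recursion, fix a $<^*$-increasing sequence $\langle f_\alpha\mid\alpha<\kappa\rangle$ in ${}^\theta\theta$. Let $\mathbb T(\theta,\kappa)$ be the set $\kappa\times\theta$, partially ordered by
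\[(\alpha,i)\le(\beta,j)\iff\alpha\le\beta,\ \ i\le j,\ \text{ and }f_\alpha(\xi)\le f_\beta(\xi)\text{ whenever }j\le\xi<\theta.\]
For $\kappa=\omega_1$, closely related directed sets appear in \cite[\S5.2]{Sha}, following \cite{Tod89}, and in \cite{BC}. Those constructed from towers in \cite{BC} are equivalent to $[\omega_1]^{<\omega}$ under $\mathrm{MA}_{\omega_1}$. We shall use $\mathbb T(\theta,\kappa)$ only when $\kappa>\theta^+$, where such a collapse is impossible.

\begin{lemma}\label{tower}
Let $\mathbb T:=\mathbb T(\theta,\kappa)$.
\begin{enumerate}
\item Every subset of $\mathbb T$ of size $<\kappa$ is the union of an increasing $\theta$-sequence of bounded sets. In particular, $\mathbb T$ is $\theta$-directed.
\item $\theta\le_T\mathbb T$ and $\kappa\le_T\mathbb T$.
\item $\mathbb T$ has calibre $\mu$ for every infinite regular $\mu\notin\{\theta,\kappa\}$.
\item $\mathbb T$ is not $(\kappa,\theta)$-tame.
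\end{enumerate}
\end{lemma}
\begin{proof}
(1) Such a set lies in $\beta\times\theta$ for some $\beta<\kappa$. Each element of $\beta\times\theta$ is below $(\beta,j)$ for all sufficiently large $j<\theta$.

(2) The maps $i\mapsto(0,i)$ and $\alpha\mapsto(\alpha,0)$ are Tukey.

(3) For $\mu<\theta$ and for $\mu>\kappa$, use Lemma~\ref{preserve}(4). For $\theta<\mu<\kappa$, use (1) and the pigeonhole principle.

(4) Consider $\langle(\alpha,0)\mid\alpha<\kappa\rangle$, and let $X'\in[\kappa]^\kappa$. Choose $Y\in[X']^{\le\theta}$ such that
\[\{(\xi,f_\alpha(\xi))\mid\xi<\theta,\ \alpha\in Y\}=\{(\xi,f_\alpha(\xi))\mid\xi<\theta,\ \alpha\in X'\}.\]
This is possible because the right-hand side is a subset of $\theta\times\theta$. Suppose that $(\beta,j)$ bounds $Y\times\{0\}$. By the choice of $Y$, we get $f_\alpha(\xi)\le f_\beta(\xi)$ for all $\alpha\in X'$ and $\xi\ge j$. This is false for any $\alpha\in X'$ above $\beta$. So $Y\times\{0\}$ is unbounded. As $\mathbb T$ is $\theta$-directed, this set is not the union of fewer than $\theta$ bounded sets.
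\end{proof}

\subsection{The coding}
We attach a directed set $P_s$ to each of the following sets of integers $s$, which we call \emph{available}:
\begin{itemize}
\item if $s=[p,k]$ with $p\le k$, then $P_s:=[\omega_k]^{<\omega_p}$;
\item if $s=\{p,k\}$ with $p+2\le k$ and $\bb_{\omega_p}\ge\omega_k$, then $P_s:=\mathbb T(\omega_p,\omega_k)$.
\end{itemize}
In both cases, $P_s$ is $\omega_{\min(s)}$-directed and $\cf(P_s)\le\omega_{\max(s)}$. By Lemmas \ref{preserve}(4) and \ref{tower}(3),
\begin{equation}\label{omit}
\text{if }j\notin s,\text{ then }P_s\text{ has calibre }\omega_j.
\end{equation}
For a finite collection $\Delta$ of available sets, put $P_\Delta:=\prod_{t\in\Delta}P_t$.

\begin{theorem}\label{coding}
Let $s$ be available, and let $\Delta$ be a finite collection of available sets. Then $P_s\le_TP_\Delta$ if and only if $s\s t$ for some $t\in\Delta$.
\end{theorem}
\begin{proof}
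Suppose that $s\s t\in\Delta$. If $t$ is an interval, then $P_s\le_TP_t$ by Fact~\ref{basic}(2). Otherwise, either $s=t$, or $s$ is a singleton and Lemma~\ref{tower}(2) applies.

Now suppose that no member of $\Delta$ includes $s$. There are two cases.

$\br$ Suppose that $s=[p,k]$. Partition $\Delta$ into sets $\Delta_j$, for $j\in s$, so that $j\notin t$ whenever $t\in\Delta_j$. By \eqref{omit} and Lemma~\ref{preserve}(2), $P_{\Delta_j}$ has calibre $\omega_j$. Given a family in $P_\Delta$ with $\omega_k$ many indices, we may therefore choose sets of indices
\[Y_k\supseteq Y_{k-1}\supseteq\dots\supseteq Y_p\]
such that $|Y_j|=\omega_j$ and the $P_{\Delta_j}$-coordinates are bounded on $Y_j$. The whole family is then bounded on $Y_p$. So $P_\Delta$ has calibre $(\omega_k,\omega_p)$. The singletons witness that $[\omega_k]^{<\omega_p}$ does not have this calibre, and hence $P_s\not\le_TP_\Delta$.

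$\br$ Suppose that $s=\{p,k\}$ with $p+2\le k$. By Lemmas \ref{preserve} and \ref{tower}(4), it suffices to show that $P_t$ is $(\omega_k,\omega_p)$-tame for each $t\in\Delta$.

If $k\notin t$, then $P_t$ has calibre $\omega_k$. If $\min(t)>p$, then $P_t$ is $\omega_{p+1}$-directed. In both situations Lemma~\ref{preserve}(5) applies.

Otherwise $k\in t$, $p\notin t$ and $\min(t)<p$. Then $t$ is not an interval, so $t=\{a,k\}$ for some $a<p$. By Lemma~\ref{tower}(1), each subset of $P_t$ of size $\le\omega_p$ is the union of $\omega_a$ many bounded sets. As $\omega_a<\omega_p$, $P_t$ is again $(\omega_k,\omega_p)$-tame.
\end{proof}

\begin{cor}\label{large}
Suppose that $\bb_{\omega_p}\ge\aleph_n$ for all $p<\omega$. Then $\Delta\mapsto P_\Delta$ embeds $(\mathcal L_n,\s)$ into $(\mathcal D_{\aleph_n},\le_T)$. The members of $\mathcal L_n$ generated by intervals are mapped onto $\mathcal S_n/{\equiv_T}$.
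\end{cor}
\begin{proof}
Every member of $\mathcal E_n$ is available. Let $\Delta,\Delta'\in\mathcal L_n$. Then $P_\Delta\le_TP_{\Delta'}$ if and only if $P_s\le_TP_{\Delta'}$ for all $s\in\Delta$. By Theorem~\ref{coding} and the downward closure of $\Delta'$, this holds if and only if $\Delta\s\Delta'$. If $\Delta$ is the downward closure of a set $\Gamma$ of intervals, then Theorem~\ref{coding} also gives $P_\Delta\equiv_TP_\Gamma$.
\end{proof}

\begin{remark}
For $n=2$, the hypothesis of Corollary~\ref{large} says that $\bb\ge\aleph_2$. With $\mathbb T:=\mathbb T(\omega,\omega_2)$, the five new types are
\[\mathbb T,\quad\mathbb T\times\omega_1,\quad\mathbb T\times[\omega_1]^{<\omega},\quad\mathbb T\times[\omega_2]^{\le\omega},\quad\mathbb T\times[\omega_1]^{<\omega}\times[\omega_2]^{\le\omega}.\]
\end{remark}

\begin{lemma}\label{count}
$|\mathcal L_n|\ge2^{\binom{n+1}2}$, $|\mathcal L_2|=19$ and $|\mathcal L_3|=134$. Moreover, $|\mathcal L_n|>c_{n+2}$ for all $n\ge2$.
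\end{lemma}
\begin{proof}
The members of $\mathcal L_n$ that contain only singletons and pairs are the graphs whose vertex set is a subset of $\{0,\dots,n\}$. Their number is $\sum_{j=0}^{n+1}\binom{n+1}{j}2^{\binom j2}$, which is at least $2^{\binom{n+1}2}$.

For $n=2$ this sum is $18$, and the only other member is $\mathcal E_2$.

For $n=3$ the sum is $113$. There are $9$ members that contain $[0,2]$ but not $[1,3]$: either the vertex $3$ is absent, or it is joined to an arbitrary subset of $[0,2]$. Symmetrically, $9$ members contain $[1,3]$ but not $[0,2]$. Two members contain both of these intervals but not $[0,3]$, according to whether $\{0,3\}$ is present. Together with $\mathcal E_3$, this makes $134$.

Finally, intervals are always available. So by Theorem~\ref{coding}, the members of $\mathcal L_n$ generated by intervals are in bijection with $\mathcal S_n/{\equiv_T}$, which has size $c_{n+2}$ by \cite[Theorem~A]{Sha}. For $n\ge2$, the member $\{\{0\},\{2\},\{0,2\}\}$ is not generated by intervals.
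\end{proof}

\section{Large antichains}\label{S4}

Both constructions of this section follow an idea of Todor\v{c}evi\'{c} \cite{Tod85}: the members of the directed set are forbidden to accumulate at the points of a given stationary set. A variant with ladder systems appears in \cite[\S5.3]{Sha}. In those papers, cardinal arithmetic keeps the cofinality of the directed set small. Here we instead keep only those sets that are produced by a small unbounded family.

\subsection{An unbounded family of size less than $\kappa$}\label{strict}
Throughout this subsection, $\theta=\omega_p$, $\kappa=\omega_k$ and $\bb_\theta<\kappa$. In particular, $\theta^+<\kappa$. Fix an unbounded $\mathcal U\s{}^\theta\theta$ with $|\mathcal U|<\kappa$. For each $\delta\in E^\kappa_\theta$, fix an increasing cofinal map $\eta_\delta:\theta\to\delta$.

Let $S\s E^\kappa_\theta$. By recursion on $\delta<\kappa$ we define a family $\mathcal G_\delta\s\mathcal P(\delta)$ of size $<\kappa$. Write $\mathcal G_{<\delta}:=\bigcup_{\gamma<\delta}\mathcal G_\gamma$ and $\mathcal G_{\le\delta}:=\mathcal G_{<\delta+1}$.

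$\br$ If $\delta=\alpha+1$, let $\mathcal G_\delta:=\{\{\alpha\}\}$.

$\br$ Suppose that $\delta\in E^\kappa_\theta\setminus S$. As $|\mathcal G_{<\delta}|<\kappa$, Fact~\ref{basic}(1) provides a cofinal $\mathcal F_\delta\s[\mathcal G_{<\delta}]^{\le\theta}$ of size $<\kappa$, which we may take to consist of non-empty sets. List each $F\in\mathcal F_\delta$ as $\langle g^F_j\mid j<\theta\rangle$, with repetitions allowed. For $f\in\mathcal U$, put
\[a(\delta,F,f):=\bigcup_{i<\theta}\ \bigcup_{j<f(i)}\bigl(g^F_j\setminus\eta_\delta(i)\bigr).\]
Let $\mathcal G_\delta:=\{a(\delta,F,f)\mid F\in\mathcal F_\delta,\ f\in\mathcal U\}$.

$\br$ In all other cases, let $\mathcal G_\delta:=\emptyset$.

Let $D_S$ be the collection of all subsets of $\kappa$ that are covered by fewer than $\theta$ members of $\mathcal G_{<\kappa}$. It is $\theta$-directed and contains all singletons. By Fact~\ref{basic}(1), $\cf(D_S)\le\kappa$.

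\begin{lemma}\label{trace}
Suppose that $d\in D_S$ and $\alpha\in S\cup E^\kappa_{\theta^+}$. Then there is $\gamma<\alpha$ such that $d\cap\alpha$ is covered by fewer than $\theta$ members of $\mathcal G_{<\gamma}$. In particular, $\sup(d\cap\alpha)<\alpha$.
\end{lemma}
\begin{proof}
We show by induction on $\delta$ that for each $g\in\mathcal G_\delta$, the set $g\cap\alpha$ is covered by fewer than $\theta$ members of $\mathcal G_{\le\alpha}$. This is clear if $\delta\le\alpha$. If $\delta>\alpha$ is a successor, then $g\cap\alpha=\emptyset$. Otherwise $\delta>\alpha$ and $g=a(\delta,F,f)$. Pick $i^*<\theta$ with $\eta_\delta(i^*)\ge\alpha$. Then
\[g\cap\alpha\s\bigcup_{i<i^*}\ \bigcup_{j<f(i)}(g^F_j\cap\alpha).\]
This is a union of fewer than $\theta$ sets, and the induction hypothesis applies to each of them. As $\theta$ is regular, the induction is complete.

It follows that $d\cap\alpha$ is covered by fewer than $\theta$ members of $\mathcal G_{\le\alpha}$. Since $\mathcal G_\alpha=\emptyset$ and $\cf(\alpha)\ge\theta$, these members all belong to $\mathcal G_{<\gamma}$ for a single $\gamma<\alpha$.
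\end{proof}

\begin{lemma}\label{off}
$D_S$ is $(\kappa,\theta)$-bounded off $S$.
\end{lemma}
\begin{proof}
Let $\vec d=\langle d_\alpha\mid\alpha\in X\rangle$ be a family in $D_S$ with $X\in[\kappa]^\kappa$. For $\zeta\in E^\kappa_{\theta^+}$, put $x(\zeta):=\min(X\setminus\zeta)$ and $e_\zeta:=d_{x(\zeta)}$. Fix $u_\zeta\in[\mathcal G_{<\kappa}]^{<\theta}$ covering $e_\zeta$.

By Lemma~\ref{trace} and Fodor's lemma, there is $\gamma<\kappa$ such that, for stationarily many $\zeta\in E^\kappa_{\theta^+}$, the set $e_\zeta\cap\zeta$ is covered by a member of $[\mathcal G_{<\gamma}]^{<\theta}$. The latter poset has cofinality $<\kappa$. So there are $Z\in[E^\kappa_{\theta^+}]^\kappa$ and $r\in D_S$ such that
\[e_\zeta\cap\zeta\s r\quad\text{for all }\zeta\in Z.\]
By thinning out $Z$, we may assume that $x(\zeta)<\zeta'$ and $u_\zeta\s\mathcal G_{<\zeta'}$ for all $\zeta<\zeta'$ from $Z$. We claim that $X':=\{x(\zeta)\mid\zeta\in Z\}$ is as required.

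Let $Y\s X'$ have order-type $\theta$, and suppose that $\delta:=\sup(Y)$ is not in $S$. The set $W:=\{\zeta\in Z\mid x(\zeta)\in Y\}$ also has order-type $\theta$ and supremum $\delta$. Thus $\bigcup_{\zeta\in W}u_\zeta$ is a subset of $\mathcal G_{<\delta}$ of size $\le\theta$, and it is included in some $F\in\mathcal F_\delta$.

Choose a strictly increasing sequence $\langle\zeta_i\mid i<\theta\rangle$ in $W$ with $\zeta_i\ge\eta_\delta(i)$. Choose $h:\theta\to\theta$ such that $u_{\zeta_i}\s\{g^F_j\mid j<h(i)\}$ for all $i<\theta$. Finally, pick $f\in\mathcal U$ for which $I:=\{i<\theta\mid h(i)\le f(i)\}$ has size $\theta$. For every $i\in I$,
\[e_{\zeta_i}\s r\cup\bigcup_{j<f(i)}\bigl(g^F_j\setminus\eta_\delta(i)\bigr)\s r\cup a(\delta,F,f).\]
The last set belongs to $D_S$. Hence $\{x(\zeta_i)\mid i\in I\}$ is a $\vec d$-bounded subset of $Y$ of size $\theta$.
\end{proof}

\begin{theorem}\label{independent}
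Let $S,R_0,\dots,R_{m-1}\s E^\kappa_\theta$, where $m<\omega$, and put $R:=\bigcup_{i<m}R_i$. Suppose that $C$ and $E$ are directed sets such that $\cf(C)<\kappa$ and $E$ is $\theta^+$-directed. Let $Q:=C\times E\times\prod_{i<m}D_{R_i}$.
\begin{enumerate}
\item If $S\setminus R$ is stationary, then $D_S\not\le_TQ$.
\item If $E^\kappa_\theta\setminus R$ is stationary, then $[\kappa]^{<\theta}\not\le_TQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{preserve} and \ref{off}, every directed set Tukey below $Q$ is $(\kappa,\theta)$-bounded off $R$. Now apply Lemma~\ref{notoff}. In Clause (1) its hypothesis holds by Lemma~\ref{trace}, and in Clause (2) it is immediate.
\end{proof}

\subsection{An unbounded family of size $\kappa$}
For $\theta=\omega$ we can allow $\bb=\kappa$. The traces $e_\zeta\cap\zeta$ can then no longer be placed below a single $r$, so we make them converge instead.

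In this subsection, $\kappa=\omega_n$ with $n\ge1$, and $\mathcal U\s{}^\omega\omega$ is an unbounded family of size $\le\kappa$. For $S\s E^\kappa_\omega$, let $K_S$ be the collection of all countable compact subsets of $\kappa$, in the order topology, that are disjoint from $S$.

Fix a sufficiently large regular $\chi$. Let $M_S$ be the union of an $\in$-increasing $\omega_1$-chain of elementary submodels of $H_\chi$, each of size $\kappa$ and including $\kappa\cup\{\kappa,S\}\cup\mathcal U$. By Fact~\ref{basic}(1) and elementarity, every countable subset of $M_S$ is included in a countable member of $M_S$. Put $K^*_S:=K_S\cap M_S$. This is a directed set of size $\kappa$ that contains $\{\alpha+1\}$ for every $\alpha<\kappa$.

\begin{theorem}\label{compact}
Suppose that $S,R\s E^\kappa_\omega$, and that both $R$ and $S\setminus R$ are stationary. Then $K^*_S\not\le_TK^*_R$.
\end{theorem}
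\begin{proof}
Suppose towards a contradiction that $\varphi:K^*_S\to K^*_R$ is Tukey. Write $M:=M_R$ and $d_\alpha:=\varphi(\{\alpha+1\})$. For $\alpha\in R$ we have $\alpha\notin d_\alpha$, so $r_\alpha:=d_\alpha\cap\alpha$ is bounded in $\alpha$ and compact.

By Fodor's lemma, there is $\gamma<\kappa$ such that $r_\alpha\s\gamma$ for stationarily many $\alpha\in R$. The model $M$ includes a cofinal subset of $[\gamma]^{\le\omega}$ of size $<\kappa$. So there are $X\in[R]^\kappa$ and a countable $F\in M$ such that $r_\alpha\s F\s\gamma$ for all $\alpha\in X$. We replace $F$ by its closure, which is countable, compact and in $M$.

The space $F$ is compact, metrizable and zero-dimensional, so it has only countably many clopen subsets. For each such set $U$, let $X_U:=\{\alpha\in X\mid r_\alpha\s U\}$. Pick $\alpha^*\in X$ that belongs to no $X_U$ of size $<\kappa$, and put $r:=r_{\alpha^*}$. Fix in $M$ a decreasing sequence $\langle U_m\mid m<\omega\rangle$ of clopen subsets of $F$ whose intersection is $r$. Then $|X_{U_m}|=\kappa$ for all $m$.

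As $S\setminus R$ is stationary, we can pick $\delta\in S\setminus R$ such that:
\begin{itemize}
\item $F\s\delta$, and $d_\alpha\s\delta$ for all $\alpha<\delta$;
\item $\sup(X_{U_m}\cap\delta)=\delta$ for all $m<\omega$.
\end{itemize}
Fix an increasing cofinal $\eta:\omega\to\delta$ in $M$, and let
\[V_m:=U_m\cup\{\xi\mid\eta(m)\le\xi\le\delta\}.\]
These sets are compact and decreasing, and their intersection is $r\cup\{\delta\}$. Choose $\alpha_m\in X_{U_m}$ with $\eta(m)\le\alpha_m<\delta$. Then $d_{\alpha_m}\s V_m$.

Since $\{d_{\alpha_m}\mid m<\omega\}$ is included in a countable member of $M$, there is a sequence $\langle g_j\mid j<\omega\rangle\in M$ of members of $K_R$ in which every $d_{\alpha_m}$ occurs. Say $d_{\alpha_m}=g_{h(m)}$. Pick $f\in\mathcal U$ for which $I:=\{m\mid h(m)\le f(m)\}$ is infinite, and define
\[b_m:=\bigcup\{g_j\mid j\le f(m),\ g_j\s V_m\},\qquad a:=r\cup\{\delta\}\cup\bigcup_{m<\omega}b_m.\]
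The set $a$ is countable and disjoint from $R$. It is defined from parameters in $M$, so $a\in M$. It is compact, because $a=\bigcap_{m<\omega}(V_m\cup\bigcup_{l<m}b_l)$. Thus $a\in K^*_R$.

For $m\in I$ we have $d_{\alpha_m}\s b_m\s a$. As $\varphi$ is Tukey, some member of $K^*_S$ includes $\{\alpha_m+1\mid m\in I\}$. Being closed, that member contains $\delta$. This contradicts $\delta\in S$.
\end{proof}

\subsection{Proofs of Theorems A and B}
We shall use the following standard family of stationary sets. Given $\theta<\kappa=\omega_k$, partition $E^\kappa_\theta$ into stationary sets $\langle S_{\xi,\epsilon}\mid\xi<\kappa,\ \epsilon<2\rangle$. For $x\in{}^\kappa2$, put
\begin{equation}\label{family}
S_x:=\bigcup_{\xi<\kappa}S_{\xi,x(\xi)}.
\end{equation}
Then $S_x$ and $E^\kappa_\theta\setminus S_x$ are stationary, and so is $S_x\setminus S_y$ whenever $x\ne y$.

\begin{proof}[Proof of Theorem~B]
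Let $\kappa:=\omega_n$. If $\bb\le\kappa$, take $\theta:=\omega$ in \eqref{family}. By Theorem~\ref{compact}, the directed sets $K^*_{S_x}$, for $x\in{}^\kappa2$, are pairwise incomparable. If $\bb_{\omega_p}<\kappa$, take $\theta:=\omega_p$. By Theorem~\ref{independent}(1), the directed sets $D_{S_x}$ are pairwise incomparable.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $\bb_{\omega_p}\ge\aleph_n$ for all $p$, then Corollary~\ref{large} gives the embedding.

Otherwise, fix $p$ with $\bb_{\omega_p}<\aleph_n$, and apply Subsection~\ref{strict} with $\theta:=\omega_p$ and $\kappa:=\omega_n$. Choose pairwise disjoint stationary sets $R_s\s E^\kappa_\theta$, for $s\in\mathcal E_n$. For $\Delta\in\mathcal L_n$, put $Q_\Delta:=\prod_{s\in\Delta}D_{R_s}$. If $\Delta\s\Delta'$, then clearly $Q_\Delta\le_TQ_{\Delta'}$. If $s\in\Delta\setminus\Delta'$, then $D_{R_s}\not\le_TQ_{\Delta'}$ by Theorem~\ref{independent}(1), so $Q_\Delta\not\le_TQ_{\Delta'}$. Hence $\Delta\mapsto Q_\Delta$ is an embedding.

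The numerical bounds follow from Lemma~\ref{count}.
\end{proof}

\section{Non-empty intervals}\label{S5}

\begin{proof}[Proof of Theorem~C]
Put $\theta:=\omega_p$, $\kappa:=\omega_k$ and $H:=G\times[\kappa]^{<\theta}$. We have $G\equiv_TP_\Gamma$ for some collection $\Gamma$ of subintervals of $[0,n]$. As $[\kappa]^{<\theta}\not\le_TG$, Theorem~\ref{coding} shows that no member of $\Gamma$ includes $[p,k]$. There are two cases.

$\br$ Suppose that $\bb_\theta\ge\kappa$. Then $\{p,k\}$ is available, and we let $D:=G\times P_{\{p,k\}}$. By Theorem~\ref{coding}, $G\le_TD\le_TH$. An interval that includes $\{p,k\}$ also includes $[p,k]$, so the same theorem gives $P_{\{p,k\}}\not\le_TG$. As $k\ge p+2$, no member of $\Gamma\cup\{\{p,k\}\}$ includes $[p,k]$, so $[\kappa]^{<\theta}\not\le_TD$. Therefore $G<_TD<_TH$.

$\br$ Suppose that $\bb_\theta<\kappa$. Each $t\in\Gamma$ satisfies $\max(t)<k$ or $\min(t)>p$. So $G\equiv_TC\times E$, where $\cf(C)<\kappa$ and $E$ is $\theta^+$-directed. Let $S:=S_x$ be one of the sets in \eqref{family}, and let $D:=G\times D_S$. By Fact~\ref{basic}(2), $G\le_TD\le_TH$. Theorem~\ref{independent}(1), with $m=0$, gives $D_S\not\le_TG$. Theorem~\ref{independent}(2) gives $[\kappa]^{<\theta}\not\le_TD$. Therefore $G<_TD<_TH$.
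\end{proof}

\begin{remark}
In the second case, Theorem~\ref{independent}(1) also shows that the directed sets $G\times D_{S_x}$, for $x\in{}^\kappa2$, are pairwise incomparable. So if $\bb_{\omega_p}<\omega_k$, then the interval contains an antichain of size $2^{\aleph_k}$.
\end{remark}

\section{Concluding remarks}\label{S6}

The bound $|\mathcal L_n|$ is optimal for $n=1$, by Todor\v{c}evi\'{c}'s theorem. For $n\ge2$ we have not decided whether it is optimal, nor whether $\zfc$ proves that $\mathcal D_{\aleph_n}$ is infinite. By Theorem~B, a model in which $|\mathcal D_{\aleph_n}|<2^{\aleph_n}$ must satisfy $\bb>\aleph_n$ and $\bb_{\omega_p}\ge\aleph_n$ for all $p$. In every such model, Corollary~\ref{large} applies. Is it consistent that $\mathcal D_{\aleph_2}$ consists of exactly the nineteen types given by that corollary?

For $n\le2$, every non-empty subset of $\{0,\dots,n\}$ belongs to $\mathcal E_n$. The first missing sets are $\{0,1,3\}$ and $\{0,2,3\}$. If the coding of Section~\ref{S3} could be extended to all finite non-empty sets, then the lower bound would become the number of simplicial complexes on $n+1$ labelled vertices, which is doubly exponential in $n$. We do not know whether this can be done.

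Finally, Theorem~C leaves only the $1$-diagonal undecided in $\zfc$. Is it consistent that no directed set lies strictly between $\omega_1\times\omega_2$ and $[\omega_2]^{\le\omega}$?

\end{document}
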